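\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]

\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\qedclaim{\hfill$\triangle$\smallskip}

\title{Hardness and a complexity threshold for embeddings\\ of large face-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for every fixed $k\geq 4$, it is NP-complete to decide
whether a graph can be embedded in some surface with face-width at
least $k$. The case $k=3$ was settled by Mohar, who left the other
cases open. The problem remains NP-complete when $k$ grows with the
number $n$ of vertices, up to $c\log n/\log\log n$.

We also give a polynomial-time algorithm that recovers from a
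3-connected graph its embedding of Euler genus $g$, for unbounded $g$,
as soon as the face-width exceeds $(2+o(1))\log g/\log\log g$. Hence the
problem passes from hard to easy at the order $\log n/\log\log n$, which
is also the order at which embeddings become unique.
\end{abstract}

\section{Introduction and statement of main results}

Answering a question of Robertson, Mohar \cite{Moh01} proved that it is
NP-complete to decide whether a graph has an embedding of face-width at
least $3$ in some surface. He left open the complexity for face-width
$4$ or more (see also his survey \cite{Moh01b}). Embeddings become more
rigid as the face-width increases, so one may hope that they also become
easier to find.

Throughout, graphs are finite and simple, and surfaces are closed and
connected. The \emph{face-width} of an embedded graph is the least number
of times that a non-contractible closed curve meets it; in the sphere it
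is infinite. We write $\textsc{Face-width}(k)$ for the problem of
deciding whether a connected graph has an embedding of face-width at
least $k$. The surface is not prescribed. In the \emph{orientable
version} it is required to be orientable.

Two special cases are known to be easy. Thomassen \cite{Tho90} finds in
polynomial time an embedding of a 3-connected graph in which every face
is shorter than every non-contractible cycle, if there is one. For a
fixed surface, Kawarabayashi and Mohar \cite{KM08} find the embeddings
of face-width at least $3$ in linear time. The first result excludes
long faces, and the second needs the genus to be bounded. To our
knowledge, the complexity of $\textsc{Face-width}(k)$ has not been
determined for any $k\geq4$. Our first theorem does so for all of them.

\begin{theorem}\label{theo:hard}
For every fixed $k\geq 4$, the problem $\textsc{Face-width}(k)$ and its
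orientable version are NP-complete, even for graphs of maximum degree $8$.
\end{theorem}

The situation changes when the face-width is allowed to grow slowly with
the genus.

\begin{theorem}\label{theo:alg}
There is a polynomial-time algorithm, whose only input is a connected
graph $G$, with the following property. Suppose that $G$ has an embedding
$\Pi$ of face-width $k$ in a surface $S$ of Euler genus $g\geq1$, where
\begin{equation}\label{eq:cond}
k\geq 120\quad\text{and}\quad (k/60)^{\lfloor k/2\rfloor-1}\geq g .
\end{equation}
Then the algorithm returns an embedding of $G$ in $S$ of face-width at
least $k$. If $G$ is 3-connected, it returns $\Pi$.
\end{theorem}

For each $\eps>0$ and all large $g$, Condition~\eqref{eq:cond} holds when
$k\geq(2+\eps)\log g/\log\log g$. The hardness proof is efficient enough
to meet this bound up to a constant factor.

\begin{theorem}\label{theo:threshold}
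There is a constant $c>0$ such that the following holds for every integer
function $k(n)\geq4$ computable in time polynomial in $n$. On graphs with
$n$ vertices, $\textsc{Face-width}(k(n))$ and its orientable version are
\begin{itemize}
\item NP-complete, if $k(n)\leq c\log n/\log\log n$ for all large $n$;
\item solvable in polynomial time, if $k(n)\geq 5\log n/\log\log n$ for
all large $n$.
\end{itemize}
\end{theorem}

The proofs rest on three ingredients. The first is the principle by which
Chapuy, Fusy, Gim\'enez, Mohar and Noy \cite{CFGMN} count the graphs of
fixed genus. A graph of large face-width consists of a 3-connected core
decorated with planar pieces, and the core determines its own embedding.
Thus graphs can be treated as maps, and the only obstacles are the
non-contractible curves that meet the graph in few points. In
\cite{CFGMN} such curves are shown to be rare. Here we use the principle
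in both directions. When there are no such curves, we make the passage
from the graph to the map effective. To prove hardness, we arrange that
such a curve appears exactly when a clause of a formula is false.

The second ingredient comes from the proofs of uniqueness. Robertson and
Vitray \cite{RV90} showed that face-width linear in $g$ forces a
3-connected graph to have a unique embedding in its surface. Seymour and
Thomas \cite{ST96} and Mohar \cite{Moh95} reduced the bound to
$O(\log g/\log\log g)$. As in their work, this order of magnitude arises
below from the growth of balls in a locally planar graph of large minimum
degree. We also use Thomassen's observation \cite{Tho90} that a short
induced non-separating cycle must bound a face. We measure the length of
a cycle by the number of pieces of faces needed to cover it, so that
cycles get shorter as the algorithm learns more faces.

The third ingredient is a supply of graphs with two different embeddings
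of large face-width. Such graphs were first constructed by Archdeacon
\cite{Arc92}. Ours come from triangle groups reduced modulo a prime, a
method used for regular maps by \v{S}ir\'a\v{n} \cite{Sir01}. Their two
embeddings serve as the two values of a variable. The main difficulty is
to exclude all other embeddings, in all surfaces, without destroying
these two.

Section~\ref{sec:tools} collects the tools on face-width and cycles.
Section~\ref{sec:maps} constructs the variable gadget, and
Section~\ref{sec:hard} proves Theorem~\ref{theo:hard}.
Theorem~\ref{theo:alg} is proved in Section~\ref{sec:alg}. In
Section~\ref{sec:final} we deduce Theorem~\ref{theo:threshold} and give
an application to random graphs.

\section{Face-width and peripheral cycles}\label{sec:tools}

We follow \cite{MT} for graphs on surfaces. An embedding of a connected
graph with positive face-width is cellular. Its \emph{radial graph} has a
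node for each vertex and each face, and an edge for each corner. The
face-width is at least $k$ if and only if every closed walk of length
less than $2k$ in the radial graph is contractible. The face-width of a
given embedding can be computed in polynomial time \cite{Tho90}, so our
problems belong to NP.

The 3-connected components of a graph are those of its blocks. We need
the following facts.

\begin{theorem}[Robertson and Vitray \cite{RV90}; see {\cite[Section 5.5]{MT}}]\label{theo:RV}
Let $S$ be a surface other than the sphere, and let $k\geq3$.
\begin{enumerate}
\item[(a)] A connected graph has an embedding of face-width at least $k$
in $S$ if and only if exactly one of its 3-connected components is
non-planar, and this component has such an embedding in $S$.
\item[(b)] If a 3-connected graph is embedded in $S$ with face-width at
least $3$, then every face is bounded by a cycle, and two such cycles
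share at most a vertex or an edge.
\end{enumerate}
\end{theorem}

A cycle $C$ of $G$ is \emph{peripheral} if it has no chord and $G-V(C)$ is
connected. A path is \emph{facial} if it is a subwalk of the boundary walk
of a face. In particular every edge is a facial path.

\begin{lemma}[Peripheral cycles]\label{lem:periph}
Let $G$ be a connected graph embedded with face-width at least $k\geq1$.
A peripheral cycle that is contractible bounds a face. So does a
peripheral cycle that is a concatenation of fewer than $k$ facial paths.
\end{lemma}

\begin{proof}
A contractible cycle $C$ separates the surface into two parts. If $C$ is
peripheral, all of $G$ outside $C$ lies in one part, and the other part
is a face. Now let $C$ be a concatenation of $j<k$ facial paths. Pushing
the interior of each path into its face gives a curve that is homotopic
to $C$ and meets $G$ in $j$ points. Hence $C$ is contractible.
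\end{proof}

We regard cycles as edge sets and add them modulo $2$. The next lemma is
the inductive step in Tutte's theorem that the peripheral cycles generate
the cycle space of a 3-connected graph \cite{Tut63}. The proof is the one
in \cite{Die}.

\begin{lemma}[Splitting a cycle]\label{lem:tutte}
Let $G$ be 3-connected, let $C$ be a cycle that is not peripheral, and
let $K$ be a component of $G-V(C)$. In polynomial time one can write $C$
as a sum of two or three cycles $C_i$, disjoint from $K$, such that $K$ is
properly contained in a component of each $G-V(C_i)$.
\end{lemma}

\begin{proof}
Call a vertex of $C$ an \emph{attachment} if it has a neighbour in $K$.
There are at least three attachments. It suffices to find cycles $C_i$
with sum $C$, each of which avoids $K$ and misses an attachment.

Suppose that some subpath $Q$ of $C$ between consecutive attachments $x,y$
has an inner vertex. Since $G-\{x,y\}$ is connected, there is a path from
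the interior of $Q$ to $C-V(Q)$ that is internally disjoint from $C$. It
avoids $K$, because its first vertex is not an attachment. It splits $C$
into a cycle missing $x$ and a cycle missing $y$.

Otherwise every vertex of $C$ is an attachment. If $C$ has a chord, we
split $C$ along it. If not, $G-V(C)$ has a second component, and this
component provides a subdivided $K_{1,3}$ with its three leaves on $C$.
It splits $C$ into three cycles, each missing one leaf.
\end{proof}

The last tool is borrowed from de Pina's algorithm for minimum cycle
bases \cite{dP95}.

\begin{lemma}[Lightest independent cycle]\label{lem:pina}
Given a graph $U$ with non-negative vertex weights and a list $\cK$ of
edge sets of a supergraph, one can find in polynomial time a lightest
cycle of $U$ outside the span of $\cK$, or decide that there is none.
\end{lemma}

\begin{proof}
Compute a basis of the linear forms that vanish on $\cK$. For each form
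$\varphi$ in the basis, a lightest closed walk of $U$ with $\varphi=1$ is
found by shortest paths in the double cover defined by $\varphi$. This walk
contains a cycle with $\varphi=1$ and no larger weight. Take the lightest
of these cycles.
\end{proof}

\section{A flexible map via triangle groups}\label{sec:maps}

In this section and the next, $k\geq4$ and $m=6k$. We construct a
4-regular graph with two decompositions into circuits, such that in each
decomposition the circuits meet according to a graph of large girth.

\subsection{The group}

Consider the Coxeter group
$$
W=\langle\, r_0,r_1,s \mid r_0^2=r_1^2=s^2=(r_0r_1)^2=(sr_0)^m=(sr_1)^m=1\,\rangle .
$$
It is the symmetry group of the hyperbolic tiling by $m$-gons, $m$ at each
vertex. As $m$ is even, the parities of the numbers of letters $r_0$,
$r_1$, $s$ in a word define homomorphisms
$\eps_0,\eps_1,\eps_s:W\to\mathbb{Z}/2$.

For a quotient $\Gamma$ of $W$ and $j\in\{0,1\}$, let $D_j(\Gamma)$ be the
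multigraph whose vertices are the cosets $w\langle s,r_j\rangle$ and whose
edges are the cosets $w\langle r_0,r_1\rangle$. The edge containing $w$
joins the vertices containing $w$ and $wr_{1-j}$. Thus $D_0(W)$ and
$D_1(W)$ are the graphs of the tiling and of its dual.

Both have girth $m$. Indeed, let a cycle of length $t$ enclose $f$ faces,
$e$ edges and $v$ vertices. Then $mf=2e+t$, $v-e+f=1$ and $2e\geq mv$,
whence $t=m+(m-2)e-mv\geq m$.

\begin{lemma}[A small quotient]\label{lem:group}
In time $m^{O(m)}$ one can construct a quotient $\Gamma$ of $W$, of order
$m^{O(m)}$, such that $\eps_0,\eps_1,\eps_s$ factor through $\Gamma$, the
subgroups $\langle r_0,r_1\rangle$, $\langle s,r_0\rangle$,
$\langle s,r_1\rangle$ embed in $\Gamma$, and $D_0(\Gamma)$ and
$D_1(\Gamma)$ are $m$-regular of girth at least $m$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{i\pi/m}$. The geometric representation of $W$ is faithful
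\cite[Sections 5.3 and 5.4]{Hum}. It sends the generators to $3\times3$
matrices with entries in $\{0,\pm1,\zeta+\zeta^{-1}\}$. Under any Galois
conjugation, the absolute values in each row sum to at most $5$.

Let $P$ be the set of non-trivial elements of $W$ that are products of at
most $2m$ elements of the three dihedral subgroups. Then
$|P|\leq(4m+4)^{2m}$, and each $w\in P$ has length at most $2m^2$. Choose
a non-zero entry of the matrix $w-I$. Its norm is a non-zero integer of
absolute value at most $(5^{2m^2}+1)^m\leq 2^{5m^3}$. So at most
$5m^3|P|$ primes divide one of these norms.

Put $x=m^{Am}$, where $A$ is a large absolute constant. Since
$2m\leq\log x$, the Siegel--Walfisz theorem \cite[Chapter 22]{Dav} gives at
least $x/(2m\log x)>5m^3|P|$ primes $\ell\leq x$ with $\ell\equiv1\pmod{2m}$.
By exhaustive search we find one that divides none of the norms. Sending
$\zeta$ to an element of order $2m$ in $\mathbb{F}_\ell$ defines a
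homomorphism $W\to\mathrm{GL}_3(\mathbb{F}_\ell)$ whose kernel avoids $P$.
Let $\Gamma$ be the image of $W$ in
$\mathrm{GL}_3(\mathbb{F}_\ell)\times(\mathbb{Z}/2)^3$, where the second
factor records the parities, and let $N$ be the kernel.

The normal subgroup $N$ meets the dihedral subgroups trivially. So it acts
freely on the vertices and edges of $D_j(W)$, with quotient $D_j(\Gamma)$.
Suppose that $D_j(\Gamma)$ has a cycle of length $t<m$. By symmetry we may
assume that it passes through $\langle s,r_j\rangle$. It lifts to a
non-backtracking walk in $D_j(W)$, which is not closed because $t<m$. The
ends of this walk differ by a non-trivial element of $N$ of the form
$g_1r_{1-j}g_2r_{1-j}\cdots g_tr_{1-j}g_{t+1}$, with
$g_i\in\langle s,r_j\rangle$. This element lies in $P$, a contradiction.
\end{proof}

\subsection{Hubs, arcs and circuits}\label{subsec:hubs}

Fix this group $\Gamma$ and write $D_j=D_j(\Gamma)$. Let $X$ be the
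connected 4-regular graph whose half-edges, called \emph{ends}, are the
elements of $\Gamma$. Its vertices, called \emph{hubs}, are the cosets
$h(w)=w\langle r_0,r_1\rangle$. Its edges, called \emph{arcs}, are the
pairs $\{w,ws\}$.

At a hub, \emph{transition $j$} pairs each end $w$ with $wr_j$. The closed
walks of $X$ that follow transition $j$ at every hub are the
\emph{$j$-circuits}. They are the vertices of $D_j$, and each hub is an
edge of $D_j$ joining the two $j$-circuits through it.

The \emph{side} of an end $w$ is $\eps_0(w)+\eps_1(w)$. The two ends of an
arc have the same side, and each hub carries two ends of each side. The
\emph{$j$-orientation} directs each arc towards its end $w$ with
$\eps_j(w)+\eps_s(w)=1$. The definitions give at once:
\begin{enumerate}
\item[(O1)] in the $j$-orientation, each hub has one entering and one
leaving end of each side, and transition $j$ pairs the entering end of
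either side with the leaving end of the other side;
\item[(O2)] the two orientations agree on side $0$ and are opposite on
side $1$.
\end{enumerate}

\begin{lemma}[Distant arcs]\label{lem:far}
There are four arcs of side $1$ such that, for both values of $j$, the
$j$-circuits containing them are pairwise at distance at least $k+2$ in
$D_j$.
\end{lemma}

\begin{proof}
By its degree and girth, $D_0$ has at least $(m-1)^{3k-1}$ vertices. Each
of them contains an arc of side $1$. Choose the arcs greedily. One arc
rules out at most $m^{k+3}$ arcs for each $j$, and
$6m^{k+3}<(m-1)^{3k-1}$.
\end{proof}

\section{Recognizing graphs of small face-width}\label{sec:hard}

Let $\Phi$ be a formula in conjunctive normal form with $N$ variables, in
which each clause has three distinct variables and each variable occurs at
most four times. Satisfiability of such formulas is NP-complete
\cite{Tov84}. We construct a graph $G$ that has an orientable embedding of
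face-width at least $k$ if $\Phi$ is satisfiable, and no embedding of
face-width at least $k$ in any surface otherwise.

\subsection{The construction}

\paragraph{Ports.}
Take a copy $X_x$ of $X$ for each variable $x$, and subdivide every arc by
a \emph{midpoint}. The subdivided arcs, and their later subdivisions, are
still called arcs. Give each occurrence of $x$ its own arc $e$ among the
four arcs of Lemma~\ref{lem:far}. Let $j$ be the value of $x$ that makes
this occurrence false. The \emph{port} of the occurrence consists of the
three consecutive arcs $a,e,b$ of the $j$-circuit through $e$, listed in
the $j$-orientation. The arcs $a$ and $b$ have side $0$, and are called
\emph{special}.

In $D_{1-j}$, the circuits of $a$ and $b$ are joined to the circuit of $e$
by two different hubs. Since $D_{1-j}$ has no multiple edges,
Lemma~\ref{lem:far} gives the following.
\begin{enumerate}
\item[(P1)] The arcs $a$ and $b$ lie on different $(1-j)$-circuits.
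\item[(P2)] In both $D_0$ and $D_1$, special arcs of different ports of
$X_x$ lie on circuits at distance at least $k$.
\end{enumerate}

\paragraph{Ties and test cycles.}
To add a \emph{tie of weight $c\geq2$} between two inner vertices of arcs,
called its \emph{feet}, is to join them by a new path having $c$ vertices,
feet included. To add a tie of weight $1$ is to identify the two feet; the
resulting vertex is a \emph{pinch}. No vertex is a foot of two ties. We
add two kinds of ties, and with them we define the \emph{test cycles}.
\begin{itemize}
\item Let $w$ be an end of a non-special arc of some $X_x$. On the arc of
$wr_0$, insert a new vertex between the end $wr_0$ and the midpoint. Do the
same for the end $wsr_1$. Join the two new vertices by an \emph{equalizing
tie} of weight $k-1$. The test cycle $C_w$ consists of this tie and of the
path along arcs from one foot to the other through $h(w)$, the arc
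$\{w,ws\}$ and $h(ws)$. This path follows transition $0$ at $h(w)$ and
transition $1$ at $h(ws)$.
\item Let $q$ be a clause, with ports $a_i,e_i,b_i$ for
$i\in\mathbb{Z}/3$. Join the midpoint of $b_i$ to the midpoint of
$a_{i+1}$ by a \emph{clause tie}. The three weights are $1$, $1$ and $k-3$.
The test cycle $C_q$ consists of the three ties and of the three paths
along the ports from the midpoint of $a_i$ to the midpoint of $b_i$.
\end{itemize}
For either value of $j$, the path in $C_w$ changes $j$-circuit at exactly
one hub. Hence:
\begin{enumerate}
\item[(P3)] The feet of an equalizing tie lie on different $j$-circuits,
for both values of $j$.
\end{enumerate}

\paragraph{Parts and rims.}
Split each hub, for the moment, into two vertices of degree two, one for
each side. Every tie joins arcs of the same side, and clause ties join
arcs of side $0$. So the graph is a disjoint union of \emph{parts}: a part
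$H_*$ containing side $0$ of all the copies, and for each variable $x$ a
part $H_x$ containing side $1$ of $X_x$. In the $0$-orientation, the arcs
of each part form directed cycles, possibly touching at pinches.

Give each part a rotation system as follows. At a foot, the cyclic order
is: entering edge, leaving edge, tie edge. At a pinch, it is: entering and
leaving edge of one arc, then entering and leaving edge of the other.
Faces are traced by leaving each vertex along the successor of the edge of
arrival. The directed cycles are then faces, which we call \emph{holes}.
The other faces are called \emph{rims}. Every rim contains an edge of an
arc.

As long as some part has two rims, subdivide an arc edge on each of them,
and join the two new vertices by a \emph{long tie} of weight $k$. This
merges the two rims. In the end each part has a single rim, which
traverses each arc edge once and each tie edge twice. Finally, subdivide
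every arc edge once more.

\paragraph{Caps.}
Let $v_1^0v_2^0\cdots v_p^0$ be the rim of a part, with lower indices
modulo $p$. Add new vertices $v_i^l$ for $1\leq l\leq k$, together with the
edges of the triangles
$$
v_i^l\,v_{i+1}^l\,v_i^{l+1}\qquad\text{and}\qquad
v_{i+1}^l\,v_i^{l+1}\,v_{i+1}^{l+1}\qquad(0\leq l<k).
$$
We call them \emph{cap triangles}, and we call $l$ the \emph{level} of
$v_i^l$. The new vertices form the \emph{cap} of the part. It is drawn
inside the rim face, and the cycle at level $k$ bounds a \emph{top face}.

Now identify again the two copies of each hub. This gives the graph $G$.
Let $H$ be its subgraph formed by the arcs and ties. The graph $G$ is
simple and connected, it has maximum degree $8$, and it has at most
$Nk^{O(k)}$ vertices. It is constructed in time polynomial in $N$ and
$k^k$.

\begin{lemma}\label{lem:areperiph}
The cap triangles and the test cycles are peripheral in $G$.
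\end{lemma}

\begin{proof}
Let $C$ be a test cycle. A chord of $C$ would be an edge of $H$. Apart from
the ties of weight $2$, which exist only for $k=5$, every edge of $H$ has
an endpoint of degree $2$ in $H$, and so is not a chord. A tie of weight
$2$ joins midpoints of special arcs. The only test cycle through these
midpoints is that of the corresponding clause, and it contains the tie.
Thus $C$ has no chord.

Each cap is connected and disjoint from $C$, and every vertex of $H$ has a
neighbour in a cap. The cap of $H_x$ is joined to the cap of $H_*$ through
every hub of $X_x$, and $C$ contains at most six hubs. Hence $G-V(C)$ is
connected.

Now let $C$ be a cap triangle. It contains at most two vertices of each
level, and these are consecutive. So each cap remains connected when $V(C)$
is deleted, and the caps remain joined through hubs. A vertex
$v_i^0\notin C$ has the neighbours $v_{i-1}^1$ and $v_i^1$. If both are in
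$C$, then the third vertex of $C$ has level $2$, and $v_i^0$ reaches the cap
by the path $v_i^0v_{i+1}^0v_{i+1}^1$.
\end{proof}

\subsection{From assignments to embeddings}

\begin{lemma}[Satisfiable formulas]\label{lem:yes}
If $\Phi$ is satisfiable, then $G$ has an orientable embedding of
face-width at least $k$.
\end{lemma}

\begin{proof}
Let $\tau$ be a satisfying assignment. For each $x$ with $\tau(x)=1$,
reverse all the rotations in $H_x$ and in its cap. By (O2), the holes now
follow the $\tau(x)$-orientation on both sides of every $X_x$. At each hub,
open the two rotations at their hole corners and concatenate them. The
result is a rotation system of $G$, hence an orientable embedding.

The cap triangles and the top faces are still faces. Each remaining face
follows the orientation of the arcs and changes side at every hub. By
(O1), these faces are exactly the $\tau(x)$-circuits of the copies $X_x$.
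We call them \emph{soft}.

Let $D$ be the multigraph whose nodes are the vertices of $H$ and the soft
faces. It has an edge for each corner of a soft face, and it contains the
edges of the ties. It is naturally drawn in the surface.

\medskip
\noindent{\bf Claim A.} Every cycle of $D$ contains at least $k$ vertices
of $H$.

\medskip
\noindent\emph{Proof of the claim.}
After deleting its nodes of degree one, $D$ is a subdivision of the
following weighted multigraph. Take the disjoint union of the graphs
$D_{\tau(x)}$, where each edge is a hub and has weight $1$. For each tie,
add an edge of the same weight between the circuits carrying its feet. We
must show that every cycle has weight at least $k$.

This is clear for a cycle using a long tie. It holds for a cycle using an
equalizing tie, which has weight $k-1$ and is not a loop, by (P3). It holds
for a cycle using no tie, since $D_{\tau(x)}$ has girth at least $m$.

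Any other cycle alternates between clause ties and paths, possibly
trivial, in the graphs $D_{\tau(x)}$. Each of these paths joins the
circuits of two distinct special arcs. If the two arcs belong to different
ports, the path has weight at least $k$, by (P2). If this never happens,
the cycle runs through the three ties and the three ports of one clause.
The ties have total weight $k-1$. The clause has a true literal, and by
(P1) the path at its port is not trivial. \qedclaim

Consider a closed curve that passes through fewer than $k$ vertices of $G$,
counted with multiplicity, and otherwise only through faces. If one of
these vertices has level $k$, then none has level $0$. The curve then lies
inside a rim face, which is an open disc, and so it is contractible.

Otherwise the curve avoids the top faces. We replace each passage through
a cap triangle by an edge or a trivial step. The map $v_i^l\mapsto v_i^0$
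sends each cap triangle to an edge of $H$, and it is realized by a
deformation retraction of the union of the cap triangles onto $H$. After
this deformation, the curve visits fewer than $k$ vertices of $H$, and each
step follows an edge of $H$ or crosses a soft face. A step along an arc
edge can be pushed into the soft face of that edge. So the curve is
homotopic to a closed walk in $D$ visiting fewer than $k$ vertices of $H$.
By Claim~A this walk lies in a subtree of $D$, and it is contractible.
\end{proof}

\subsection{From embeddings to assignments}

\begin{lemma}[Unsatisfiable formulas]\label{lem:no}
If $G$ has an embedding of face-width at least $k$ in any surface, then
$\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix such an embedding. Since $k\geq4$, every cap triangle bounds a face,
by Lemmas~\ref{lem:periph} and~\ref{lem:areperiph}. Each tie edge lies on
two cap triangles. Each arc edge lies on one, and so has one \emph{free}
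side.

At a vertex of an arc, the cap triangles arrange the incident edges into
maximal sequences of consecutive edges, which we call \emph{fans}. The
first and last edges of a fan are arc edges.

At an inner vertex of an arc that is not a pinch, there is a single fan.
The only remaining corner therefore joins the free sides of the two arc
edges.

At a hub there are two fans, one for each side. The two remaining corners
join the extreme edges of one fan to those of the other. Hence they realize
either transition $0$ or transition $1$, and we call this value the
\emph{state} of the hub.

It follows that a path along arcs is facial, provided that it has no pinch
in its interior and that at each hub it follows the transition given by the
state.

\medskip
\noindent{\bf Claim B.} No test cycle is a concatenation of fewer than $k$
facial paths.

\medskip
\noindent\emph{Proof of the claim.}
By Lemmas~\ref{lem:periph} and~\ref{lem:areperiph}, it is enough to show
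that no test cycle bounds a face. The cycle $C_w$ contains a tie edge, and
both faces at this edge are triangles. The cycle $C_q$ passes through a
pinch, arriving along $b_i$ and leaving along $a_{i+1}$. By the choice of
the rotation at a pinch, these two edges form a corner of the rim. So they
are the extreme edges of a fan with four edges. As the pinch has degree
eight, they are not consecutive around it. \qedclaim

Let $\{w,ws\}$ be a non-special arc. Suppose that $h(w)$ has state $0$ and
$h(ws)$ has state $1$. Then $C_w$ consists of one facial path along arcs
and of the $k-2$ edges of its tie, contrary to Claim~B. The same argument
applies to $C_{ws}$. Hence the two hubs of a non-special arc have the same
state.

By (P1) and (P2), each special arc lies on a circuit that contains no other
special arc. Going round the rest of this circuit shows that its two hubs
also have the same state. Since $X$ is connected, all hubs of $X_x$ have a
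common state $\tau(x)$.

Suppose that $\tau$ makes all three literals of a clause $q$ false. Then
the three paths of $C_q$ along the ports are facial. The three ties have
$k-4$ edges in total. So $C_q$ is a concatenation of $k-1$ facial paths,
again contrary to Claim~B. Thus $\tau$ satisfies $\Phi$.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{theo:hard}, in
both versions.

\section{Recognizing graphs of large face-width}\label{sec:alg}

We first treat 3-connected graphs. Until Subsection~\ref{subsec:general},
$G$ is 3-connected and $\Pi$ is an embedding of $G$ in $S$ whose face-width
$k$ satisfies~\eqref{eq:cond}. We put $t=\lfloor k/5\rfloor$, and we
identify each face with its boundary cycle. The algorithm has no access to
$\Pi$, $S$ or $k$.

\subsection{A face that is almost known}

Let $\cK$ be a set of faces of $\Pi$, called \emph{known}; the other faces
are \emph{unknown}. Let $U$ be the subgraph formed by the edges that lie on
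fewer than two known faces. It is the union of the unknown faces. A vertex
of degree at least $3$ in $U$ is a \emph{branch vertex}, and the
\emph{weight} of a cycle of $U$ is its number of branch vertices. Both $U$
and the weights can be computed from $G$ and $\cK$.

Since $G$ has minimum degree at least $3$, the branch vertices are exactly
the vertices that lie on two or more unknown faces. Hence a path of $U$
with no inner branch vertex is facial. In particular, a cycle of weight at
most $t$ is a concatenation of at most $t$ facial paths. (If its weight is
$0$ or $1$, it is itself a face.)

\begin{lemma}[Existence of a light face]\label{lem:light}
If there is an unknown face, then some unknown face has weight at most $t$.
\end{lemma}

\begin{proof}
Suppose not. Define a simple graph $J$ on the unknown faces as follows. For
each branch vertex $v$, list the unknown faces around $v$ in cyclic order.
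Join consecutive ones by an edge passing close to $v$, and discard
duplicate edges. Then $J$ is embedded in $S$. A cycle of $J$ of length $l$
is homotopic to a closed walk of length $2l$ in the radial graph of $\Pi$,
so it is contractible if $l<k$.

Each branch vertex of a face $F$ lies on a neighbour of $F$ in $J$. By
Theorem~\ref{theo:RV}(b), one neighbour accounts for at most two such
vertices. So $J$ has minimum degree $\delta>k/10\geq12$. Euler's formula
gives $\delta|J|/2\leq3(|J|-2+g)$, and therefore $|J|<g$.

Let $B_i$ be the subgraph of $J$ induced by the ball of radius $i$ around a
fixed node, and let $r=\lfloor k/2\rfloor-1$. The fundamental cycles of a
breadth-first search tree of $B_r$ have length at most $2r+1<k$, so they
are contractible. Thus $B_r$ lifts to the universal cover of $S$, and is
planar. For $1\leq i\leq r$ it follows that
$$
\delta\,|B_{i-1}|\leq 2\,|E(B_i)|\leq 6\,|B_i| .
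$$
Hence $g>|J|\geq(\delta/6)^r\geq(k/60)^r$, which
contradicts~\eqref{eq:cond}.
\end{proof}

\subsection{Removing a light cycle}

A light cycle of $U$ need not be a face. The next lemma allows us to
recognize, from the graph alone, a region around it that lies in a disc.

\begin{lemma}[The non-planar side]\label{lem:side}
Let $C$ be a cycle of $G$ that is a concatenation of at most $t$ facial
paths. Then $G-V(C)$ has exactly one non-planar component $K$, and
$G-V(K)$ lies in an open disc of $S$.
\end{lemma}

\begin{proof}
Put $G'=G-V(C)$.

\medskip
\noindent{\bf Claim C.} Every non-contractible closed curve meets $G'$ at
least three times.

\medskip
\noindent\emph{Proof of the claim.}
Let $R_C$ be the subgraph of the radial graph induced by $V(C)$ and the
faces incident with $V(C)$. Let $x_0$ be an end of one of the facial paths.
In $R_C$, every vertex of $C$ is within distance $2t$ of $x_0$, and every
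node is within distance $2t+1$. The fundamental cycles of a breadth-first
search tree of $R_C$ have length at most $4t+3<2k$, so they are
contractible. Therefore every walk in $R_C$ is homotopic in $S$, with fixed
ends, to a tree path of length at most $4t+2$.

Each component of $S\setminus G'$ is either a face of $\Pi$ or the region
$\Omega$ that contains $C$. This region is the union of $V(C)$ and of the
open edges and faces incident with $V(C)$. A curve in $\Omega$ can be
deformed into $R_C$, by sliding each crossing of an edge to an endpoint on
$C$. So a closed curve avoiding $G'$ is contractible.

Now let a closed curve meet $G'$ once or twice. We may assume that it does
so at vertices. These cut it into at most two pieces, each lying in a face
of $\Pi$ or in $\Omega$. Each piece is homotopic to a radial walk of length
at most $4t+4$. As $8t+8<2k$, the curve is contractible. \qedclaim

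Take a regular neighbourhood of $G'$. By Claim~C, its boundary circles
bound discs. These discs are nested or disjoint, since $S$ is not the
sphere. Removing the interiors of the maximal ones leaves a connected
surface $S_0$ that carries non-contractible curves. By Claim~C, $S_0$
meets $G'$. So it is the regular neighbourhood of a component $K$ of $G'$,
and all faces of $K$ are open discs.

The graph $G-V(K)$ is connected, since each other component of $G'$ is
attached to $C$. Hence it lies in one face of $K$. In particular the other
components of $G'$ are planar.

Finally, a closed curve that meets $K$ at most twice can be pushed into
$S_0$ without new intersections with $K$. It then meets $G'$ at most twice,
and is contractible. So $K$ is embedded with face-width at least $3$, and
it is non-planar by Theorem~\ref{theo:RV}(a).
\end{proof}

\subsection{The algorithm for 3-connected graphs}

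Start with $\cK=\emptyset$. As long as $U$ has a cycle outside the span of
$\cK$, perform the following round.
\begin{enumerate}
\item Find a lightest such cycle $C$, by Lemma~\ref{lem:pina}.
\item Let $K$ be the non-planar component of $G-V(C)$. If there is not
exactly one, give up.
\item While $C$ is not peripheral, apply Lemma~\ref{lem:tutte} to $C$ and
to the component of $G-V(C)$ that contains $K$. Replace $C$ by one of the
summands that is outside the span of $\cK$.
\item Add $C$ to $\cK$.
\end{enumerate}
At the end, if $\cK$ together with $U$ is the set of facial cycles of an
embedding of $G$, return this embedding. Otherwise give up.

Each round increases the dimension of the span of $\cK$. In Step~3, some
summand is outside the span because the sum is, and the component
containing $K$ grows at each iteration. So the algorithm runs in polynomial
time on every 3-connected graph.

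\begin{lemma}[3-connected graphs]\label{lem:correct}
The algorithm returns $\Pi$.
\end{lemma}

\begin{proof}
We show by induction that $\cK$ consists of faces of $\Pi$. The only
non-trivial linear relation between the faces is that their total sum
vanishes. The cycles in $\cK$ are independent, so at least one face is
unknown. If exactly one is unknown, then $U$ is this face and lies in the
span of $\cK$. The algorithm then stops and returns $\Pi$.

If two or more faces are unknown, each of them is a cycle of $U$ outside
the span of $\cK$. By Lemma~\ref{lem:light}, the cycle found in Step~1 has
weight at most $t$. By Lemma~\ref{lem:side}, Step~2 succeeds and $G-V(K)$
lies in a disc. Step~3 produces a peripheral cycle disjoint from $K$, which
is therefore contractible. By Lemma~\ref{lem:periph}, it is a face of $\Pi$.
\end{proof}

\subsection{Connected graphs}\label{subsec:general}

Given a connected graph, compute its 3-connected components and test them
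for planarity \cite{HT73,HT74}. If all are planar, return an embedding in
the sphere. If two are non-planar, give up. Otherwise run the above
algorithm on the non-planar component. Then insert the remaining planar
pieces in discs along its edges and at its vertices, which does not
decrease the face-width.

Condition~\eqref{eq:cond} is preserved when $k$ increases. So
Theorem~\ref{theo:RV}(a) and Lemma~\ref{lem:correct} complete the proof of
Theorem~\ref{theo:alg}.

\section{The threshold and random graphs}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{theo:threshold}]
The graph of Section~\ref{sec:hard} has at most $Nk^{Ak}$ vertices, for an
absolute constant $A\geq1$. Take $c=1/(2A)$. Given a formula with $N$
variables, where $N$ is large, put $n=N^2$ and $k=k(n)$. Since
$k\leq\log n$, we have $k^{Ak}\leq n^{Ac}=N$. So the graph is constructed
in polynomial time and has at most $n$ vertices. Attach a pendant path to
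bring the number of vertices to exactly $n$; by Theorem~\ref{theo:RV}(a)
this does not change the answer. Lemmas~\ref{lem:yes} and~\ref{lem:no} give
the first assertion.

A cellular embedding of a graph with $n$ vertices has Euler genus less than
$n^2$. For large $n$, every $k\geq5\log n/\log\log n$
satisfies~\eqref{eq:cond} with $g=n^2$. So if a non-planar graph has an
embedding of face-width at least $k(n)$ in a surface $S$, the algorithm of
Theorem~\ref{theo:alg} returns such an embedding in the same surface $S$.
It suffices to run the algorithm and to test the face-width and the
orientability of its output. Small values of $n$ are handled by exhaustive
search.
\end{proof}

It is shown in \cite{CFGMN} that, for fixed $g\geq1$, a uniformly random
connected labelled graph of orientable genus $g$ has, with high
probability, an embedding of genus $g$ whose face-width exceeds any given
constant. Hence Theorem~\ref{theo:alg} applies to typical graphs.

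\begin{corollary}
There is a single polynomial-time algorithm that, for every fixed $g$,
finds an embedding of minimum orientable genus for a proportion $1-o(1)$ of
the connected labelled graphs of genus $g$ with $n$ vertices. Its running
time is bounded by a polynomial that does not depend on $g$.
\end{corollary}

Our reduction distinguishes face-width $k$ from smaller face-width, and
gives no larger gap. We expect that more is true.

\begin{conjecture}
For every fixed $k\geq4$, it is NP-hard to distinguish graphs having an
embedding of face-width at least $k$ from graphs all of whose embeddings
have face-width at most $3$.
\end{conjecture}

\noindent\textbf{Remark.}
Theorem~\ref{theo:threshold} locates the threshold only up to a constant
factor. We have not tried to optimize $c$, and we do not know whether the
two bounds can be made asymptotically equal.

\end{document}
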